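\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M_\infty^\alpha}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\dimH}{\mathrm{dim_H}}
\newenvironment{pf}[1]{\par\medskip\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\centerline{\large\bf Points of infinite multiplicity of planar Brownian motion:}
\medskip
\centerline{\large\bf a short construction of the measures}
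\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
\noindent{\slshape\bfseries Summary.} For each $\alpha\in(0,2)$, A\"{\i}d\'ekon, Hu and Shi \cite{AHS} constructed a random measure of dimension $2-\alpha$ on a planar Brownian path, whose typical points are $\alpha$-thick both in terms of crossings and in terms of occupation time. We give a short, self-contained proof of their theorem. We insert a Poisson family of loops into a Brownian path and show that the law of the result is equivalent to the Brownian law. The measure is then obtained by disintegration. The proof rests on one second moment bound, which follows from Kac's formula once the usual truncation is replaced by a killing. It also gives the local times of \cite{AHS}, and the domain need not be simply connected.
\par}

\section{Introduction}

\subsection{Problem and results}

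Since Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}, a planar Brownian path is known to visit some points infinitely often; see also Le Gall \cite{LG}. Two quantities have been used to measure how heavily a point $x$ is visited by a path $\omega=(\omega_s)_{0\le s\le\zeta}$. Write $\B(x,r)$ for the open disc of centre $x$ and radius $r$. The first quantity is the number $N_x(r)$ of crossings of $\omega$ from $x$ to $\partial\B(x,r)$. The second is the rescaled occupation time
\[
L_{x,r}:=\frac1{r^2}\int_0^\zeta 1_{\{\omega_s\in\B(x,r)\}}\,\dd s .
\]
They lead to two sets of thick points:
\[
\mathcal A_\alpha:=\Big\{x:\ \lim_{r\to0}\frac{N_x(r)}{\log (1/r)}=\alpha\Big\},
\qquad
\mathcal T_\alpha:=\Big\{x:\ \lim_{r\to0}\frac{L_{x,r}}{(\log r)^2}=\alpha\Big\}.
\]
The dimension $\mathrm{Dim}(\mu)$ of a measure $\mu$ is the infimum of the Hausdorff dimensions $\dimH(F)$ of the Borel sets $F$ which carry $\mu$. The following two results concern Brownian motion run from $0$ until it leaves the unit disc. We recall them as background and shall use neither.

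\medskip
\noindent{\bf Theorem A (Bass, Burdzy and Khoshnevisan \cite{BBK}).} {\it If $0<\alpha<\frac12$, then $\mathcal A_\alpha$ almost surely carries a measure of dimension $2-\alpha$.}

\medskip
\noindent{\bf Theorem B (Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}).} {\it If $0<\alpha\le2$, then $\dimH(\mathcal T_\alpha)=2-\alpha$ almost surely.}

\medskip
We adopt the setting of \cite{AHS}. Let $D\subset\R^2$ be open, bounded and connected. A point $z\in\partial D$ is {\it nice} if some injective analytic map $f$ on the unit disc $\mathbb D$, with $f(0)=z$, sends the upper half of $\mathbb D$ onto $D\cap f(\mathbb D)$. Points of $D$ are also called nice, and $D$ is a {\it nice domain} if only finitely many of its boundary points fail to be nice. For distinct nice points $z,z'$, we write $\p_D^{z,z'}$ for the law of the Brownian excursion $(B_t)_{0\le t\le\zeta}$ from $z$ to $z'$ in $D$ (see Section \ref{s:paths}).

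Our purpose is to prove the two theorems below. For simply connected $D$, they are Theorems 1.1 and 1.2 of A\"{\i}d\'ekon, Hu and Shi \cite{AHS}.

\begin{theorem}\label{t:main}
Let $z\ne z'$ be nice points of the closure of a nice domain $D$, and let $0<\alpha<2$. There is a random measure $\M$ on $D$, measurable with respect to the path, which $\p_D^{z,z'}$-almost surely is finite and nonzero, is carried by $\mathcal A_\alpha\cap\mathcal T_\alpha$, and satisfies
\[
\mathrm{Dim}(\M)=2-\alpha .
\]
\end{theorem}

\begin{theorem}\label{t:local}
In the same setting, $\p_D^{z,z'}$-almost surely, for $\M$-almost every $x$, the limit
\[
\mathfrak L^x_t:=\lim_{r\to0}\frac1{r^2(\log r)^2}\int_0^t1_{\{B_s\in\B(x,r)\}}\,\dd s
\]
exists for all $t\in[0,\zeta]$. The additive functional $\mathfrak L^x$ is continuous, and the support of $\dd\mathfrak L^x_t$ is $\{t:B_t=x\}$.
\end{theorem}

\subsection{A brief description of the proof}

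Let $\q_{x,D}$ be the law of a path which goes from $z$ to $x$, runs through a Poisson family of Brownian loops at $x$ with intensity $\alpha$, and then goes to $z'$. The measure of \cite{AHS} is characterized by the identity
\begin{equation}\label{spine}
\E_D^{z,z'}\int_D f(x,B)\,\M(\dd x)=\int_D\q_{x,D}\big[f(x,B)\big]\,w(x)\,\dd x
\end{equation}
for all measurable $f\ge0$, where $w$ is the weight \eqref{w}; see \cite[Proposition 5.1]{AHS}. We take \eqref{spine} as the definition. It has a solution as soon as the mixture $\int\q_{x,D}\,w(x)\,\dd x$ is absolutely continuous with respect to $\p_D^{z,z'}$. This is a statement about null sets, so constant factors are harmless and no sequence of random measures has to converge. We prove it in three steps.

\begin{enumerate}
\item Cutting off the two ends of the path removes the domain. What remains is Brownian motion in the plane with an exponential lifetime.
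\item We discard the loops of duration less than about $r^2$, and move the junctions of the others to independent uniform points of $\B(x,r)$. The path hardly changes, but its law now has a density, bounded by a power series $r^\alpha\Phi(L_{x,r})$ up to a constant.
\item We bound the second moment of these densities for two points $x,y$ at distance about $\rho=\ee^{-m}$. We may assume that $L_{x,\rho}\le\gamma m^2$, with $\gamma$ slightly above $\alpha$. The indicator of this event is at most $\rho^{-\gamma}\,\ee^{-L_{x,\rho}/m}$, and the last factor is a killing. Kac's formula for the killed motion bounds the moment by a constant times $m\rho^{-\gamma}$, which is integrable when $\gamma<2$.
\end{enumerate}

The inequality obtained in this way also gives the lower bound on the dimension.

\subsection{Comparison with previous works}

We know of two earlier constructions for the whole range $0<\alpha<2$. In \cite{AHS}, the exact density of $\q_{x,D}$ is computed on the sigma-algebra of the excursions outside a small domain. This yields a martingale, whose uniform integrability comes from conditional estimates on the excursions near a second point. Jego \cite{Jego} exponentiates the square root of the local times of circles, and shows that truncated versions of the resulting measures are Cauchy in $L^2$. He uses estimates on Bessel processes, a decoupling of local times from the endpoints of excursions, and the joint continuity of local times. The present proof needs none of these tools. Jego \cite{JegoRW} also has a streamlined second moment argument for random walk, through Eisenbaum's isomorphism. It loses logarithmic factors, and gives the exponent rather than the measure.

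Several of our ingredients are borrowed. The law $\q_{x,D}$ and the identity \eqref{spine} go back to \cite{BBK}, and the description of a multiple point by independent Brownian pieces to Le Gall \cite{LG}. The mixture of the laws $\q_{x,D}$ appears in \cite{AHS}. That the existence of a chaos measure amounts to the absolute continuity of such a mixture is the viewpoint of Shamov \cite{Shamov} in the Gaussian case. Removing the points which are too thick at some scale is the method of Berestycki \cite{Ber}, also used in \cite{AHS,Jego}. The series $\Phi$ is a counterpart of the one in \cite[Corollary 3.6]{AHS}, and related Bessel series occur in the second moments of \cite{ABJL}. For Kac's formula see Fitzsimmons and Pitman \cite{FP}; its use for the upper bound on the dimension is from \cite{DPRZ}. Our zero--one argument adapts \cite[Proposition 5.3]{AHS}, with scaling in place of conformal invariance. What we believe to be new is the coupling of Step 2, the killing of Step 3, and the resulting proof.

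\medskip
The sections are arranged as follows.
\begin{itemize}
\item Section \ref{s:pre} introduces the path measures and carries out Step 1.
\item Section \ref{s:change} contains the coupling of Step 2.
\item Section \ref{s:construction} contains Step 3 and the definition of $\M$.
\item Section \ref{s:scaling} shows that $\M$ is almost surely nonzero.
\item Section \ref{s:thick} proves Theorems \ref{t:main} and \ref{t:local}.
\item Section \ref{s:discussion} comments on the method.
\end{itemize}

Throughout, $\alpha,D,z,z'$ are fixed. The letter $c$ denotes positive constants which may change from line to line. We write $\mu[X]$ for $\int X\,\dd\mu$, $X\mu$ for the measure with density $X$ with respect to $\mu$, and $\mu\approx\mu'$ when $\mu$ and $\mu'$ have the same null sets.

\section{Preliminaries on Brownian paths}\label{s:pre}

\subsection{Path measures}\label{s:paths}

Let $\K$ be the Polish space of continuous planar paths of finite duration $\zeta$, with the distance $|\zeta-\zeta'|+\sup_s|\omega_{s\wedge\zeta}-\omega'_{s\wedge\zeta'}|$. For measures on $\K$ with matching endpoints, $\mu\circ\mu'$ is the image of $\mu\otimes\mu'$ under concatenation.

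Let $p_D(t,u,v)$ be the transition density of Brownian motion killed on leaving $D$. When $u$ or $v$ is a nice boundary point, the same symbol stands for the inward normal derivative in that variable. We use the standard measures $\nu_D^{u,v}$ on paths from $u$ to $v$ in $D$ (see Lawler \cite[Section 5.2]{Lawler}), normalized so that, for $0<t_1<\dots<t_k<t$,
\begin{equation}\label{fdd}
\begin{split}
&\nu_D^{u,v}(\omega_{t_1}\in\dd x_1,\dots,\omega_{t_k}\in\dd x_k,\ \zeta\in\dd t)\\
&\qquad=\pi\,p_D(t_1,u,x_1)\,p_D(t_2-t_1,x_1,x_2)\cdots p_D(t-t_k,x_k,v)\,\dd x_1\cdots\dd x_k\,\dd t .
\end{split}
\end{equation}
For $u\ne v$, the total mass $G_D(u,v)$ is positive and finite, and $\p_D^{u,v}=\nu_D^{u,v}/G_D(u,v)$. In the notation of \cite{AHS}, $G_D=2\pi H_D$ and $\nu_D^{x,x}=\nu_D(x,x)$. Since the Green function increases with the domain,
\begin{equation}\label{GD}
G_D(u,v)\le\log\frac{\mathrm{diam}(D)}{|u-v|},\qquad G_D(z,v)\le\frac c{|z-v|},\qquad u,v\in D,
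\end{equation}
and likewise for $z'$. (If $z\in\partial D$, compare $D$ with the complement of a small disc tangent to $\partial D$ at $z$ from outside.) Hence the weight
\begin{equation}\label{w}
w(x):=\mathrm{rad}_D(x)^\alpha\,\frac{G_D(z,x)\,G_D(x,z')}{G_D(z,z')}
\end{equation}
is positive and integrable on $D$. Here $\log\mathrm{rad}_D(x)$ is the mean of $\log|\cdot-x|$ under harmonic measure seen from $x$. For simply connected $D$, $\mathrm{rad}_D(x)$ is the conformal radius.

In the whole plane, define $\nu^{u,v}$ by \eqref{fdd} with the transition density of Brownian motion killed at rate $1$. If $\p_t^{u,v}$ denotes the law of the Brownian bridge of duration $t$, then
\begin{equation}\label{nu}
\nu^{u,v}=\int_0^\infty\ee^{-t-|u-v|^2/(2t)}\,\p_t^{u,v}\,\frac{\dd t}{2t},
\qquad
1_{\{\omega\subset D\}}\,\nu^{u,v}=\ee^{-\zeta}\,\nu_D^{u,v}\quad(u,v\in D).
\end{equation}
The total mass $G(u,v)$ of $\nu^{u,v}$ satisfies
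\begin{equation}\label{G}
G(u,v)=\log\frac1{|u-v|}+O(1),\qquad |u-v|\le2 .
\end{equation}
Brownian motion started at $u$ and killed at rate $1$ has law $\p^u:=\frac1\pi\int\nu^{u,v}\,\dd v$. Our reference measure is
\[
\bP:=\int_{\R^2}\p^u\,\dd u .
\]

Cutting a path at $k$ ordered times, we read off from \eqref{fdd} the following form of Kac's formula: for $f\ge0$ and $k\ge1$,
\begin{equation}\label{kac}
\frac1{k!}\Big(\int_0^\zeta f(\omega_s)\,\dd s\Big)^k\,\nu^{u,v}
=\int\nu^{u,x_1}\circ\nu^{x_1,x_2}\circ\dots\circ\nu^{x_k,v}\,\prod_{i=1}^k\frac{f(x_i)\,\dd x_i}{\pi}.
\end{equation}
The same holds for $\nu_D$. We mostly take $f=f_{x,r}:=r^{-2}1_{\B(x,r)}$. The time integral is then $L_{x,r}$, and $f(v)\,\dd v/\pi$ is the uniform law $\sigma_{x,r}$ on $\B(x,r)$.

\subsection{Brownian loops}

Let $\mu$ be a measure on loops rooted at $x$, such that $\mu[\zeta\wedge1]<\infty$ and the loops leaving any given neighbourhood of $x$ have finite mass. Take a Poisson point process $(s,e_s)$ on $[0,\alpha]\times\K$ with intensity $\dd s\otimes\mu$, and concatenate the loops in the order of their labels $s$. This gives a path in $\K$, whose law we denote by $\Xi(\mu)$. By the exponential formula and the restriction property of Poisson processes, for $\lambda\ge0$ and $x\in D$,
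\begin{equation}\label{tilt}
\Xi(\ee^{-\lambda\zeta}\mu)=c\,\ee^{-\lambda\zeta}\,\Xi(\mu),
\qquad
\Xi(1_{\{\omega\subset D\}}\mu)=c'\,1_{\{\omega\subset D\}}\,\Xi(\mu),
\end{equation}
with normalizing constants $c,c'\in(0,\infty)$.

The measure $\nu^{x,x}$ meets these conditions. Indeed, $\zeta$ has density $\ee^{-t}/(2t)$, and if $b^*$ is the maximal modulus of a standard planar Brownian bridge, then by scaling
\begin{equation}\label{reach}
\nu^{x,x}\big(\omega\not\subset\B(x,r)\big)=\E\int_{(r/b^*)^2}^\infty\frac{\ee^{-t}}{2t}\,\dd t=\E\log^+\frac{b^*}r+O(1)\sim\log\frac1r,\qquad r\to0 .
\end{equation}
So does $\nu_D^{x,x}$, by \eqref{nu} and the exponential decay of $p_D(t,x,x)$. We can now define
\[
\q_{x,D}:=\p_D^{z,x}\circ\Xi(\nu_D^{x,x})\circ\p_D^{x,z'},\qquad x\in D\setminus\{z,z'\}.
\]

Here is its analogue in the plane. On a probability space with measure $\p$, let $W$ be the concatenation of three independent paths: the time reversal of a path of law $\p^0$, a path of law $\Xi(\nu^{0,0})$, and a path of law $\p^0$. We call the first and the last the {\it legs} of $W$. Let $\q_x$ be the law of $x+W$, and let $\bQ$ be the mixture:
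\[
\q_x=\frac1{\pi^2}\iint\nu^{u,x}\circ\Xi(\nu^{x,x})\circ\nu^{x,v}\,\dd u\,\dd v,
\qquad
\bQ:=\int_{\R^2}\q_x\,\dd x .
\]

The time taken by the first leg and the loops with labels at most $s$ is strictly increasing in $s\in[0,\alpha]$. Its inverse $(\ell_t)$ is therefore continuous. It equals $0$ on the first leg, $s$ on the loop $e_s$, and $\alpha$ on the last leg. Since points are polar, the legs and the loops correspond to the components of $\{t:W_t\ne0\}$. These components have full Lebesgue measure, and $\ell$ takes a different constant value on each. Hence the support of $\dd\ell_t$ is $\{t:W_t=0\}$.

\begin{lemma}\label{l:lln}
Almost surely, the path $W$ satisfies, as $r\to0$,

{\rm(i)} $N_0(r)\sim\alpha\log(1/r)$;

{\rm(ii)} $\displaystyle\frac1{r^2(\log r)^2}\int_0^t1_{\{|W_s|<r\}}\,\dd s\to\ell_t$ for all $t\in[0,\zeta]$. In particular, $L_{0,r}\sim\alpha(\log r)^2$.
\end{lemma}

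\begin{pf}{Proof}
(i) For small $r$, $N_0(r)-1$ is the number of loops which leave $\B(0,r)$. Apply \eqref{reach} and the strong law for the Poisson process.

(ii) Let $n:=\log(1/r)$. By \eqref{kac}, for fixed $k\ge1$,
\[
\nu^{0,0}[L_{0,r}^k]=k!\int G(0,x_1)G(x_1,x_2)\cdots G(x_k,0)\prod_{i=1}^k\sigma_{0,r}(\dd x_i)=k!\,n^{k+1}+O(n^k).
\]
Indeed, by \eqref{G} and scaling, each factor is $n$ plus a function whose $L^p$ norms, $p<\infty$, are bounded in $r$. In the same way $\p^0[L_{0,r}^2]=O(n^2)$.

Fix $a\in[0,\alpha]$. Let $X_r:=\sum_{s\le a}L_{0,r}(e_s)$, and let $Y_r$ be the contribution of the legs to $L_{0,r}(W)$. The cumulants of $X_r$ are $\kappa_k=a\,\nu^{0,0}[L_{0,r}^k]$. So its mean is $an^2+O(n)$ and its fourth central moment is $\kappa_4+3\kappa_2^2=O(n^6)$. Thus
\[
\E\big[(X_r/n^2-a)^4+(Y_r/n^2)^2\big]=O(n^{-2}).
\]
This is summable along $r=\theta^j$ for any $\theta\in(0,1)$, so that $X_r/n^2\to a$ and $Y_r/n^2\to0$ almost surely along this sequence. As $r^2X_r$ and $r^2Y_r$ are monotone in $r$, letting $\theta\uparrow1$ gives the limits as $r\to0$. By monotonicity in $a$, they hold for all $a$ at once, and (ii) follows.
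\end{pf}

\subsection{From the plane to $D$}

Define a sub-Markov kernel $\Gamma$ on $\K$ which extends a path at both ends:
\[
\Gamma(\omega,\cdot):=\p_D^{z,\omega_0}\circ\delta_\omega\circ\p_D^{\omega_\zeta,z'}
\qquad\text{if }\omega\subset D,\ \omega_0\ne z,\ \omega_\zeta\ne z',
\]
and $\Gamma(\omega,\cdot):=0$ otherwise. Write $\mu\Gamma:=\int\mu(\dd\omega)\,\Gamma(\omega,\cdot)$.

\begin{lemma}\label{l:transfer}
We have $\bP\Gamma\approx\p_D^{z,z'}$, and $\q_x\Gamma\approx\q_{x,D}$ for every $x\in D\setminus\{z,z'\}$. Consequently,
\[
\bQ\Gamma\approx\q_D:=\int_D\q_{x,D}\,w(x)\,\dd x .
\]
\end{lemma}

\begin{pf}{Proof}
Positive densities do not affect null sets. By \eqref{nu}, and by \eqref{kac} with $f=1$ and $k=2$,
\[
\bP\Gamma\approx\iint_{D^2}\nu_D^{z,u}\circ\nu_D^{u,v}\circ\nu_D^{v,z'}\,\dd u\,\dd v=\frac{(\pi\zeta)^2}2\,\nu_D^{z,z'}\approx\p_D^{z,z'}.
\]
Similarly, using also \eqref{tilt},
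\begin{align*}
\q_x\Gamma&\approx\iint_{D^2}\nu_D^{z,u}\circ\nu_D^{u,x}\circ\Xi(\nu_D^{x,x})\circ\nu_D^{x,v}\circ\nu_D^{v,z'}\,\dd u\,\dd v\\
&=(\pi\zeta\,\nu_D^{z,x})\circ\Xi(\nu_D^{x,x})\circ(\pi\zeta\,\nu_D^{x,z'})\approx\q_{x,D}.
\end{align*}
The last assertion follows by integration, since $\q_x\Gamma=0$ for $x\notin D$.
\end{pf}

\section{A change of measures}\label{s:change}

Each $\q_x$ is singular with respect to $\bP$, since it forces the path through $x$. A small perturbation of $W$ removes the singularity. Set
\[
\Phi(L):=\sum_{k\ge1}\frac{\alpha^{k-1}}{(k-1)!}\,\frac{L^k}{k!}.
\]

\begin{lemma}\label{l:coupling}
There are random paths $W^r$, $0<r<1$, defined jointly with $W$, such that:

{\rm(i)} $W^r\to W$ in $\K$ almost surely as $r\to0$;

{\rm(ii)} for all $\rho>0$, $W^r$ spends no more time in $\B(0,\rho)$ than $W$ spends in $\B(0,\rho+r)$;

{\rm(iii)} the law of $x+W^r$ is at most $c\,r^\alpha\,\Phi(L_{x,r})\,\bP$, where $c$ depends only on $\alpha$.
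\end{lemma}

\begin{pf}{Proof}
Give the loops of $W$ independent uniform marks in $(0,1)$, and keep a loop of duration $\zeta$ if its mark is less than $\ee^{-2r^2/\zeta}$. The kept loops form a Poisson process with intensity $\dd s\otimes\nu_r$, where $\nu_r:=\ee^{-2r^2/\zeta}\,\nu^{0,0}$. By \eqref{nu}, the mass $g_r$ of $\nu_r$ is the value of $G$ at distance $2r$, so $g_r=\log(1/r)+O(1)$. In particular, finitely many loops are kept. Call them $e^1,\dots,e^k$, in order.

Let $U_0,U_1,\dots$ be uniform in $\B(0,1)$, independent of each other and of all the rest. Translate the first leg by $rU_0$ and the last leg by $rU_k$. Add to $e^i$ the affine function of time which goes from $rU_{i-1}$ to $rU_i$. These $k+2$ pieces concatenate into a path $W^r$.

We have removed some loops and moved every remaining point by less than $r$. This proves (ii). Each loop is kept when $r$ is small enough, so the total duration of the removed loops tends to $0$ by dominated convergence. As $W$ is uniformly continuous, (i) follows.

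For (iii), put $x_i:=x+rU_i$. Adding an affine function to a Brownian bridge gives a Brownian bridge. So the image of $\nu_r$ under the addition of the affine function from $x_{i-1}$ to $x_i$ is
\[
\int_0^\infty\ee^{-t-2r^2/t}\,\p_t^{x_{i-1},x_i}\,\frac{\dd t}{2t}\ \le\ \nu^{x_{i-1},x_i},
\]
by \eqref{nu} and $|x_i-x_{i-1}|\le2r$. The sequence of kept loops has law $\ee^{-\alpha g_r}\sum_{k\ge0}\frac{\alpha^k}{k!}\nu_r^{\otimes k}$. The law of $x+W^r$ is therefore at most
\[
\frac{\ee^{-\alpha g_r}}{\pi^2}\sum_{k\ge0}\frac{\alpha^k}{k!}\iint\dd u\,\dd v\int\nu^{u,x_0}\circ\nu^{x_0,x_1}\circ\dots\circ\nu^{x_k,v}\,\prod_{i=0}^k\sigma_{x,r}(\dd x_i).
\]
By \eqref{kac}, this equals $\pi^{-1}\ee^{-\alpha g_r}\,\Phi(L_{x,r})\,\bP$.
\end{pf}

\section{Construction of the measure $\M$}\label{s:construction}

Fix $\varepsilon\in(0,1)$ such that $\gamma:=(1+\varepsilon)^4\alpha<2$. In this section, constants depend only on $\alpha$ and $\varepsilon$. For $0<\delta<1/\ee$, let
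\[
E_\delta:=\big\{L_{0,\rho}(W)\le(1+\varepsilon)\,\alpha\,(\log\rho)^2\ \text{ for all }\rho\le\delta\big\}.
\]
By Lemma \ref{l:lln}, these events increase to an event of probability one as $\delta\downarrow0$.

\begin{proposition}\label{p:key}
For every square $S$ of side $h\le\delta/4$ and every measurable $\phi:\K\to[0,1]$,
\begin{equation}\label{key}
\int_S\E\big[\phi(x+W)\,1_{E_\delta}\big]\,\dd x\ \le\ c\,h^{2-\gamma/2}\,\bP[\phi]^{1/2}.
\end{equation}
\end{proposition}

Before proving this inequality, we use it to define the measure.

\begin{corollary}\label{c:def}
We have $\bQ\ll\bP$. Up to a $\p_D^{z,z'}$-null set, there is a unique finite random measure $\M$ on $D$ which is measurable with respect to the path and satisfies \eqref{spine}. Its total mass is $\dd\q_D/\dd\p_D^{z,z'}$.
\end{corollary}

\begin{pf}{Proof}
If $\bP(A)=0$, apply \eqref{key} to $\phi=1_A$, sum over a tiling of the plane, and let $\delta\downarrow0$. This gives $\bQ(A)=0$. Hence $\bQ\Gamma\ll\bP\Gamma$, and by Lemma \ref{l:transfer} the finite measure $\q_D$ has a density $Z$ with respect to $\p_D^{z,z'}$. Disintegrate
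\[
w(x)\,\dd x\,\q_{x,D}(\dd\omega)=\q_D(\dd\omega)\,\Pi(\omega,\dd x),
\]
with $\Pi$ a probability kernel. Then $\M:=Z(B)\,\Pi(B,\cdot)$ satisfies \eqref{spine}. Conversely, \eqref{spine} determines the mass of each dyadic square almost surely.
\end{pf}

By uniqueness, $\M$ is the measure of \cite{AHS} when $D$ is simply connected.

\subsection{A preliminary estimate}

\begin{lemma}\label{l:two}
Let $x,y\in\R^2$ and $r>0$ be such that $\rho:=|x-y|+r/\varepsilon\le1/\ee$, and put $m:=\log(1/\rho)$. Then
\[
r^{2\alpha}\,\bP\big[\Phi(L_{x,r})\,\Phi(L_{y,r})\,\ee^{-L_{x,\rho}/m}\big]\le c\,m .
\]
\end{lemma}

\begin{pf}{Proof}
Let $n:=\log(1/r)$ and $V:=f_{x,\rho}/m$, so that $L_{x,\rho}/m=\int_0^\zeta V(\omega_s)\,\dd s$. Introduce the potential operators without and with killing at rate $V$:
\[
Rf(u):=\p^u\Big[\int_0^\zeta f(\omega_t)\,\dd t\Big],
\qquad
R_Vf(u):=\p^u\Big[\int_0^\zeta\ee^{-\int_0^tV(\omega_s)\dd s}f(\omega_t)\,\dd t\Big].
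\]
Since $1-\ee^{-\int_0^tV}=\int_0^tV(\omega_s)\,\ee^{-\int_0^sV}\dd s$, the Markov property gives
\begin{equation}\label{resolvent}
Rf=R_Vf+R_V(V\,Rf),\qquad 0\le R_VV\le1 .
\end{equation}
Averaging \eqref{G} over a disc, we also have
\begin{equation}\label{potential}
Rf_{a,s}(u)=\int G(u,v)\,\sigma_{a,s}(\dd v)=\log\frac1{|u-a|+s}+O(1),\qquad|u-a|+s\le1 .
\end{equation}

{\it First step: the killing lowers the potentials by $m/2$.} We work on $\B(x,\rho)$, which contains $\B(x,r)$ and $\B(y,r)$, and outside which $V$ vanishes. There $Rf_{x,\rho}=m+O(1)$. So \eqref{resolvent} with $f=f_{x,\rho}=mV$ reads $m=2m\,R_VV+O(1)$, that is,
\[
m\,R_VV=\frac m2+O(1)\qquad\text{on }\B(x,\rho).
\]
For $a\in\{x,y\}$, we have $Rf_{a,r}\ge m-c$ on $\B(x,\rho)$. Using \eqref{resolvent} again,
\[
R_Vf_{a,r}\le Rf_{a,r}-(m-c)\,R_VV\le Rf_{a,r}-\frac m2+O(1)\qquad\text{on }\B(x,\rho).
\]
If $u\in\B(x,r)$, then $|u-y|+r\ge\max(|x-y|,r)\ge\varepsilon\rho/2$. Hence \eqref{potential} yields
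\begin{equation}\label{pq}
R_Vf_{x,r}\le p:=n-\frac m2+c,\qquad R_Vf_{y,r}\le q:=\frac m2+c\qquad\text{on }\B(x,r).
\end{equation}
In the same way, $R_Vf_{y,r}\le p$ and $R_Vf_{x,r}\le q$ on $\B(y,r)$.

\smallskip
{\it Second step: mixed moments.} Let $k,l\ge1$. Ordering the times of integration,
\[
\frac{L_{x,r}^k}{k!}\,\frac{L_{y,r}^l}{l!}=\sum_{a}\int_{0<s_1<\dots<s_{k+l}<\zeta}\ \prod_{i=1}^{k+l}f_{a_i,r}(\omega_{s_i})\,\dd s_i ,
\]
where $a$ runs over the words with $k$ letters $x$ and $l$ letters $y$. Multiply by $\ee^{-L_{x,\rho}/m}$, ignore the killing before $s_1$ and after $s_{k+l}$, and integrate with respect to $\bP$. By the Markov property and the identity $\int Rf(u)\,\dd u=\int f(u)\,\dd u$, the word $a$ contributes at most
\[
\int f_{a_1,r}\,R_V\big(f_{a_2,r}\,R_V(\cdots R_Vf_{a_{k+l},r})\big)(u)\,\dd u .
\]
By \eqref{pq}, two consecutive letters give a factor $p$ if they are equal, and a factor $q$ otherwise. The remaining integral is $\int f_{a_1,r}=\pi$.

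A word with $i$ runs of $x$ and $j$ runs of $y$ has $i+j-1$ changes of letter. It is determined by its first letter and the lengths of its runs, so there are at most $2\binom{k-1}{i-1}\binom{l-1}{j-1}$ such words. Therefore
\begin{align*}
\bP\Big[\frac{L_{x,r}^k}{k!}\,\frac{L_{y,r}^l}{l!}\,\ee^{-L_{x,\rho}/m}\Big]
&\le2\pi\sum_{i=1}^k\sum_{j=1}^l\binom{k-1}{i-1}\binom{l-1}{j-1}p^{k+l-i-j}q^{i+j-1}\\
&=2\pi q\,(p+q)^{k+l-2}.
\end{align*}
Summing against the coefficients $\alpha^{k+l-2}/((k-1)!\,(l-1)!)$ gives $2\pi q\,\ee^{2\alpha(p+q)}$. Since $p+q=n+2c$ and $m\ge1$, the lemma follows.
\end{pf}

\subsection{Proof of Proposition \ref{p:key}}

Suppose first that $\phi=1_A$ with $A$ open. Let $\gamma':=(1+\varepsilon)^3\alpha$. For $r\le\varepsilon h/2$, set
\[
F_x:=r^\alpha\,\Phi(L_{x,r})\,1_{\{L_{x,\rho}\le\gamma'(\log\rho)^2\text{ for all }\rho\in[r/\varepsilon,\,2h]\}}.
\]
If $\rho\in[r/\varepsilon,2h]$, then $\rho+r\le(1+\varepsilon)\rho\le\delta$. So on $E_\delta$, Lemma \ref{l:coupling} (ii) gives
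\[
L_{0,\rho}(W^r)\le(1+\varepsilon)^2L_{0,(1+\varepsilon)\rho}(W)\le\gamma'(\log\rho)^2 .
\]
By Lemma \ref{l:coupling} (iii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\begin{split}
\int_S\p(x+W^r\in A,\ E_\delta)\,\dd x&\le c\,\bP\Big[1_A\int_SF_x\,\dd x\Big]\\
&\le c\,\bP(A)^{1/2}\Big(\iint_{S^2}\bP[F_xF_y]\,\dd x\,\dd y\Big)^{1/2}.
\end{split}
\end{equation}
For $x,y\in S$, the radius $\rho=|x-y|+r/\varepsilon=\ee^{-m}$ lies in $[r/\varepsilon,2h]$. The indicator in $F_x$ is thus at most $\ee^{\gamma'm-L_{x,\rho}/m}$, and Lemma \ref{l:two} gives
\[
\bP[F_xF_y]\le c\,m\,\ee^{\gamma'm}\le c\,\rho^{-\gamma}\le c\,|x-y|^{-\gamma}.
\]
As $\gamma<2$, the double integral in \eqref{CS} is at most $c\,h^{4-\gamma}$. Now let $r\to0$. Since $A$ is open, Lemma \ref{l:coupling} (i) and Fatou's lemma give \eqref{key} for $1_A$.

The measure $\bP$ is outer regular, being finite on the open sets $\{|\omega_0|<j\}$, $j\ge1$, which cover $\K$. So \eqref{key} holds for the indicator of any Borel set. For general $\phi$, write $\phi=\int_0^11_{\{\phi>s\}}\,\dd s$ and use $\int_0^1\bP(\phi>s)^{1/2}\,\dd s\le\bP[\phi]^{1/2}$.\hfill$\Box$

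\section{Scaling and positivity of $\M$}\label{s:scaling}

\begin{proposition}\label{p:positive}
We have $\bQ\approx\bP$. Consequently, $\M(D)>0$ almost surely under $\p_D^{z,z'}$.
\end{proposition}

\begin{pf}{Proof}
The second assertion follows from the first, by Lemma \ref{l:transfer} and Corollary \ref{c:def}.

Let $P:=\p^0$ and let $Q$ be the law of $W-W_0$. The measures $\bP$ and $\bQ$ are obtained from $P$ and $Q$ by a Lebesgue-distributed translation. Thus $Q\ll P$, and we must show that $A:=\{\dd Q/\dd P=0\}$ is $P$-null. Note that $Q\approx1_{A^c}P$. Let $a(t)$ be the probability that Brownian motion run from $0$ for time $t$ belongs to $A$, so that $P(A)=\int_0^\infty\ee^{-t}a(t)\,\dd t$.

Brownian scaling changes the killing rate in the definitions of $P$ and $Q$ from $1$ to any given $\lambda>0$, and changes nothing else, because the measure $\dd t/(2t)$ in \eqref{nu} is scale invariant. By \eqref{tilt}, the new laws are equivalent to the old ones. Hence $A$ is invariant under each scaling, up to a $P$-null set. So for each $\lambda$, $a(\lambda t)=a(t)$ for almost every $t$. By Fubini's theorem, $a(\cdot)$ is almost everywhere equal to the constant $P(A)$.

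Let $*$ denote concatenation after translating the second path to the endpoint of the first. Then $Q=P*\Xi(\nu^{0,0})*P$ and $P*P=\zeta P\approx P$, so that $Q*P\approx Q\approx P*Q$. It follows that neither $(1_{A^c}P)*P$ nor $P*(1_{A^c}P)$ charges $A$. In other words, for $P\otimes P$-almost every $(\omega,\omega')$, if $\omega*\omega'\in A$ then both $\omega$ and $\omega'$ are in $A$. This gives $a(s+t)\le a(s)a(t)$ for almost every $(s,t)$, that is, $P(A)\le P(A)^2$. Since $Q\ne0$, we have $P(A)<1$. Therefore $P(A)=0$.
\end{pf}

\section{Thick points}\label{s:thick}

We first transfer Lemma \ref{l:lln} to the typical points of $\M$.

\begin{pf}{Proof of Theorem \ref{t:local}}
Fix $x\in D\setminus\{z,z'\}$. Under $\q_x\Gamma$, the path is $x+W$ with one piece added at each end. Since points are polar, these two pieces stay at a positive distance from $x$. By Lemma \ref{l:lln} and the remarks preceding it, outside a $\q_x\Gamma$-null set we have $x\in\mathcal A_\alpha\cap\mathcal T_\alpha$, and the conclusions of Theorem \ref{t:local} hold at $x$, with $\mathfrak L^x$ a time shift of $\ell$. By Lemma \ref{l:transfer}, the same is true $\q_{x,D}$-almost surely. By \eqref{spine}, it is true $\p_D^{z,z'}$-almost surely for $\M$-almost every $x$.
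\end{pf}

\begin{pf}{Proof of Theorem \ref{t:main}}
The measure $\M$ is finite by Corollary \ref{c:def} and nonzero by Proposition \ref{p:positive}. We have just seen that it is carried by $\mathcal A_\alpha\cap\mathcal T_\alpha$. Only the dimension remains.

\smallskip
{\it Lower bound.} Let $0<\beta<2-\alpha$, and choose $\varepsilon$ in Section \ref{s:construction} so that $\beta+\gamma<2$. For $h=2^{-j}$, let $\mathcal D_j$ be the set of half-open dyadic squares of side $h$ which meet $D$. There are at most $c\,h^{-2}$ of them. Call $S\in\mathcal D_j$ {\it heavy} if $\M(S)>h^\beta\M(D)$, and let $H_S\subset\K$ be the set of paths for which $S$ is heavy.

No path has more than $h^{-\beta}$ heavy squares in $\mathcal D_j$. The functions $\phi_S:=\Gamma(\cdot,H_S)$ therefore satisfy
\[
\sum_{S\in\mathcal D_j}\bP[\phi_S]\le h^{-\beta}\,\bP(\omega_0\in D)=c\,h^{-\beta}.
\]
By Proposition \ref{p:key} and the Cauchy--Schwarz inequality, for $h\le\delta/4$,
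\[
\sum_{S\in\mathcal D_j}\int_S\E\big[\phi_S(x+W)\,1_{E_\delta}\big]\,\dd x\le c\,h^{2-\gamma/2}\,(h^{-2}h^{-\beta})^{1/2}=c\,h^{(2-\gamma-\beta)/2}.
\]
The left-hand side is the mass that the measure $\dd x\,\E[\Gamma(x+W,\dd\omega)1_{E_\delta}]$ gives to the pairs $(x,\omega)$ such that $x$ lies in a square of $\mathcal D_j$ which is heavy for $\omega$. The right-hand side is summable in $j$. By the Borel--Cantelli lemma, the pairs for which this happens for infinitely many $j$ form a null set. Letting $\delta\downarrow0$, this set is null for $\dd x\,(\q_x\Gamma)(\dd\omega)$.

By Lemma \ref{l:transfer} and \eqref{spine}, almost surely, $\M$-almost every point lies in only finitely many heavy squares. Any Borel set $F$ with $\M(F)>0$ then has a subset $F'$ of positive measure which meets no heavy square beyond some generation. The restriction of $\M$ to $F'$ gives mass at most $h^\beta\M(D)$ to every dyadic square of small side $h$. The mass distribution principle gives $\dimH(F)\ge\beta$. Letting $\beta\uparrow2-\alpha$, we obtain $\mathrm{Dim}(\M)\ge2-\alpha$.

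\smallskip
{\it Upper bound.} It suffices to show that $\dimH(\mathcal T_\alpha\cap F)\le2-\alpha$ almost surely, for each compact $F\subset D\setminus\{z,z'\}$. Let $r$ be small, $n:=\log(1/r)$, and let $x$ be within distance $r$ of $F$. By \eqref{kac} and \eqref{GD}, for all $k\ge1$,
\[
\E_D^{z,z'}\Big[\frac{L_{x,r}^k}{k!}\Big]
=\int\frac{G_D(z,x_1)G_D(x_1,x_2)\cdots G_D(x_k,z')}{G_D(z,z')}\prod_{i=1}^k\sigma_{x,r}(\dd x_i)\le c\,(n+c)^{k-1},
\]
with $c$ independent of $k$, $x$ and $r$. Fix $\theta\in(0,1)$. Then $\E_D^{z,z'}[\ee^{\theta L_{x,r}/n}]$ stays bounded as $r\to0$, and so
\begin{equation}\label{tail}
\p_D^{z,z'}\big(L_{x,r}\ge\theta^3\alpha n^2\big)\le c\,r^{\theta^4\alpha}.
\end{equation}
For $r=2^{-j}$, let $I_j$ be the set of points $x$ of the grid $(1-\theta)r\,\mathbb Z^2$, within distance $r$ of $F$, for which the event in \eqref{tail} occurs. If $y\in\mathcal T_\alpha\cap F$ and $x$ is a nearest grid point, then $\B(y,\theta r)\subset\B(x,r)$, so $L_{x,r}\ge\theta^2L_{y,\theta r}$. Hence $x\in I_j$ once $j$ is large. For every $j_0$, the discs $\B(x,2^{-j})$ with $x\in I_j$ and $j\ge j_0$ thus cover $\mathcal T_\alpha\cap F$. By \eqref{tail}, $\sum_j2^{-js}\,\#I_j$ has finite mean when $s>2-\theta^4\alpha$. So $\dimH(\mathcal T_\alpha\cap F)\le2-\theta^4\alpha$ almost surely, and we let $\theta\uparrow1$.
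\end{pf}

\section{Further discussions}\label{s:discussion}

\subsection{The role of the killing}

With $V=0$, the proof of Lemma \ref{l:two} runs with $p=n+c$ and $q=m+c$. The second moment is then bounded by $c\,m\,\rho^{-2\alpha}$, which is integrable only for $\alpha<1$. The killing lowers both $p$ and $q$ by $m/2$, and so removes $m$ from $p+q$. Its price is the factor $\ee^{L_{x,\rho}/m}$, which is $\rho^{-\alpha+o(1)}$ at an $\alpha$-thick point. This accounts for both the range $\alpha<2$ and the dimension $2-\alpha$.

\subsection{Approximations of the measure}

Our proof produces $\M$ and the identity \eqref{spine} without exhibiting $\M$ as a limit. The convergence of the martingale in \cite{AHS}, and that of the measures built from circle local times in \cite{Jego}, are separate results. Theorems \ref{t:main} and \ref{t:local} do not require them, and we have not reproved them.

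\end{document}
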